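\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\cal R}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\F}{{\cal F}}

\begin{document}

\title{\bf ${\cal R}^2$ inflation from scale invariant supergravity\\ without Fayet-Iliopoulos terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study scale invariant $\R^2$ supergravity coupled to matter, on the undeformed no-scale manifold $SU(1,1+n)/U(1)\times SU(1+n)$. Kounnas, L\"ust and Toumbas stabilized its de Sitter phase with the Fayet-Iliopoulos term of an anomalous gauged $R$-symmetry, and argued that such a term is necessary. We show that an ordinary $U(1)$ with vector-like matter is enough for perturbative stability. The vacuum is obtained in closed form. On an open set of couplings, every physical scalar other than the Goldstone boson of scale invariance has mass at least $2H$. The model has no gauge anomaly, no higher order K\"ahler term and no constrained superfield. An Einstein term turns the vacuum into a Starobinsky-type valley, which is stable all the way down to a supersymmetric Minkowski vacuum. We also identify what a Fayet-Iliopoulos term is needed for. Without it the potential never has a positive lower bound, so de Sitter space is at best metastable. With it, absolute stability is compatible with both scale invariance and anomaly cancellation, and the smallest pure $D$-term example of the type considered by these authors has 76 chiral multiplets. The construction extends to any number of K\"ahler moduli with sequestered matter.
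\end{abstract}

\newpage

\section{Introduction}

A term quadratic in the Ricci scalar $\R$ adds one scalar to the spectrum of Einstein gravity. In the Einstein frame this scalar has the potential \cite{Starobinsky}
\be
V=\mu^2\left(1-e^{-\sqrt{2/3}\,\varphi}\right)^2 ,
\label{staro}
\ee
whose plateau drives inflation. The plateau has a symmetry explanation: the $\R^2$ term alone is scale invariant and has a de Sitter vacuum, and the Einstein term breaks the symmetry softly.

In old minimal supergravity this picture meets an obstacle. The $\R^2$ term brings in two chiral multiplets, $T$ and $S$, with a no-scale K\"ahler potential \cite{Cecotti,FKP}. On the plateau the sgoldstino $S$ is a tachyon with $m^2=-2H^2$ \cite{KL}.

Kounnas, L\"ust and Toumbas \cite{KLT} asked for a cure which keeps both the scale symmetry and the $SU(1,1+n)$ geometry of the matter coupled theory. They gauged an $R$-symmetry and found that its Fayet-Iliopoulos (FI) term stabilizes de Sitter space. From their examples they concluded that a de Sitter vacuum arises if and only if such a term is present, and they conjectured that this is generic in scale invariant string effective theories. Their $U(1)_R$ is anomalous. They proposed that the axion shift which cancels the anomaly is also the origin of the Einstein term.

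The other standard cures change the geometry or the realization of supersymmetry. One can add a term $|S|^4$ to the K\"ahler potential \cite{KL,ENO}, as is still commonly done \cite{EGKKO}. Such terms were also found necessary when $\R^2$ supergravity is coupled to the Higgs sector of the NMSSM \cite{ALM}. One can instead impose $S^2=0$ \cite{ADFS}. Most recently, it was shown that the string dilaton shifts the sgoldstino mass to $m^2=H^2$, in a setting with a heterotic realization \cite{ANO,AMN}. There the dilaton needs a separate stabilization mechanism, and the sgoldstino decouples only marginally. The gauged $R$-symmetry route has been developed further with Green-Schwarz terms \cite{Alda}, although constant FI terms are strongly constrained in supergravity \cite{KS}.

Our aim is to solve the problem posed in \cite{KLT}, within their class of actions, without gauging an $R$-symmetry. We give a model with eight matter multiplets and one vector-like $U(1)$, solve it exactly at tree level, and find the necessary and sufficient conditions for the perturbative stability of its de Sitter vacuum. The sgoldstino can be made arbitrarily heavy compared with $H$. The stability extends to the whole inflationary valley. The necessity claim of \cite{KLT} therefore fails for local minima, which are what inflation requires. We prove that it does hold for global minima.

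Two ingredients of the construction are known. G\'omez-Reino and Scrucca showed that vector multiplets relax the curvature bound on the sgoldstino mass \cite{GRS2}. In global supersymmetry, a $D$-term without FI constant can stop an $F$-term runaway and leave no pseudomodulus \cite{AKOY}. The closest model is the second example of Dudas, Heurtier, Wieck and Winkler \cite{DHWW}, in which a charged sgoldstino gets its mass from a broken $U(1)$ and massive spectators cancel the anomaly. That model has a flat K\"ahler metric and a symmetry breaking scale put in by hand, which must lie in a narrow window to control the backreaction. Here the symmetry is broken by the field $T$ itself. This preserves scale invariance and lets us include the backreaction exactly.

Section 2 sets up the theory and derives the general limits on de Sitter vacua without FI terms. Section 3 contains the model and its spectrum, and section 4 adds the Einstein term. In section 5 we return to $U(1)_R$ gaugings and count the fields needed to make them anomaly free. Section 6 treats K\"ahler potentials with several moduli.

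\section{$\R^2$ supergravity plus conformally coupled matter}

\subsection{Preliminaries}

We use reduced Planck units. The chiral fields are $\psi^I=\{T,z^i\}$, $i=1,\dots,n$, and one of the $z^i$ is a gauge singlet called $S$. The theory is defined by
\be
K=-3\log Y,\qquad Y=T+\bar T-\tfrac13|z|^2,\qquad W=h\left(T-\tfrac12\xi\right)S+P(z),
\label{class}
\ee
where $P$ is a homogeneous cubic polynomial and the gauge couplings are constant. For $\xi=0$ it is invariant under $T\to c^2T$, $z^i\to c\,z^i$. The superpotential is then a sum of the cases (ii) and (iii) of \cite{KLT}. Our $z^i$ differ from theirs by a factor $\sqrt3$.

The scalar metric is
\be
ds^2=K_{I\bar J}\,d\psi^Id\bar\psi^{\bar J}=\frac34\frac{dY^2}{Y^2}+\frac{3J^2}{Y^2}+\frac{|dz|^2}{Y},\qquad
J={\rm Im}\left(dT-\tfrac13\bar z\cdot dz\right).
\label{metric}
\ee
Squared masses are the eigenvalues, relative to $ds^2$, of the quadratic part $V^{(2)}$ of the potential.

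The potential is most easily found with a chiral compensator $C$. Let $F^i$ be the auxiliary fields of $Cz^i$. In the Jordan frame $C=1$ the auxiliary Lagrangian is
\begin{align}
{\cal L}_{\rm aux}={}&-3(T+\bar T)|F_C|^2-3\left(\bar F_CF_T+{\rm c.c.}\right)+|F^i|^2\nonumber\\
&+\left[W_iF^i+hS\big(F_T+(2T-\xi)F_C\big)+{\rm c.c.}\right].
\label{aux}
\end{align}
The equation of $F_T$ gives $\bar F_C=hS/3$. Including an ordinary $U(1)$ with charges $q_i$ and coupling $g$, the Einstein frame potential is
\be
V=\frac1{Y^2}\left[\sum_i|W_i|^2-\frac{h^2}{3}|S|^2\left(T+\bar T-2\xi\right)+\frac{g^2}{2}D^2\right],\qquad D=\sum_iq_i|z^i|^2 .
\label{V}
\ee

In the Jordan frame ${\rm Re}\,T$ appears only in $\frac12Y\R-Y^2V$, which is quadratic in it. Eliminating it for $h\neq0$ leaves the curvature dependent terms
\be
\frac12\left(\xi-\frac{|z|^2}{3}\right)\R+\frac{\widetilde\R^2}{4h^2}-\frac{{\rm Re}\,P_S}{h}\,\widetilde\R,\qquad
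\widetilde\R=\R+\tfrac23h^2|S|^2 .
\label{jordan}
\ee
Thus (\ref{class}) is an $\R^2$ theory, and $\xi$ is the coefficient of the Einstein term. Its superspace form is given in \cite{Cecotti,FKP}.

\subsection{Limits on de Sitter vacua without Fayet-Iliopoulos terms}
\label{limits}

In this subsection $W$ is any gauge invariant holomorphic function. The gauge group is any compact group acting linearly and unitarily on the $z^i$, with no FI term.

Set $m=e^{K/2}W$, $\F_I=e^{K/2}D_IW$ and $\mu_{IJ}=e^{K/2}D_ID_JW$. The potential $V_F=|\F|^2-3|m|^2$ obeys the standard identities \cite{GRS1,Covi}
\begin{align}
\partial_IV_F&=\mu_{IJ}\bar\F^J-2\bar m\F_I,\nonumber\\
\partial_I\partial_{\bar J}V_F&=\mu_{IK}\,\bar\mu_{\bar J}{}^{K}-R_{I\bar JK\bar L}\bar\F^K\F^{\bar L}
+K_{I\bar J}\left(|\F|^2-2|m|^2\right)-\F_I\bar\F_{\bar J}.
\end{align}
On our manifold $R_{I\bar JK\bar L}=\frac13(K_{I\bar J}K_{K\bar L}+K_{I\bar L}K_{K\bar J})$. Consider any point with $V_F>0$, and contract with the unit vector $e^I=\bar\F^I/|\F|$. Using $|\F|^2\ge V_F$ and $|\F|^2\ge3|m|^2$, we obtain
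\begin{align}
e^I\bar e^{\bar J}\partial_I\partial_{\bar J}V_F
&=\frac{|\partial V_F+2\bar m\F|^2}{|\F|^2}-\frac23|\F|^2-2|m|^2\nonumber\\
&\le-\frac23V_F+\frac4{\sqrt3}|\partial V_F|+\frac{|\partial V_F|^2}{V_F}.
\label{sg}
\end{align}
The left hand side is the average of half the covariant Hessian over the real directions $e$ and $ie$.

The first consequence is the known sgoldstino obstruction \cite{GRS1,Covi}. At a stationary point with $V>0$ and all $D^a=0$ we have $\partial V_F=0$. Gauge invariance gives $e^I\partial_ID^a\propto\bar mD^a=0$, so the $D$-terms add no mass along $e$. There is then a scalar with $m^2\le-2H^2$. A stable de Sitter vacuum therefore needs $D^a\ne0$, and hence a broken gauge symmetry.

The second consequence is global. Restrict $V$ to the submanifold where all non-singlet fields vanish. There the $D$-terms and the non-singlet $F$-terms vanish. The restriction is thus the $F$-term potential of a model of the same type with fewer fields, and it obeys (\ref{sg}). We now use Omori's maximum principle \cite{Omori}. It states that, on a complete Riemannian manifold with sectional curvature bounded below, a smooth function which is bounded below has a minimizing sequence along which the gradient tends to zero and the lowest eigenvalue of the Hessian has non-negative lower limit. Our submanifold is a complex hyperbolic space, so the principle applies. If the infimum were $V_*>0$, the right hand side of (\ref{sg}) would tend to $-\frac23V_*$ along this sequence, which is a contradiction. We conclude:

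\medskip\noindent
{\it Without a Fayet-Iliopoulos term, $\inf V\le0$ for every superpotential and every such gauge group. A de Sitter vacuum is never the global minimum.}
\medskip

The best that can be achieved is therefore a local minimum with a broken gauge symmetry. We now construct one.

\section{De Sitter realization with an ordinary $U(1)$ gauging}
\label{dS}

\subsection{The model}

We take $n=8$, with the following gauge charges $q$ and global $R$-charges:
\be
\begin{array}{c|c|cc|cc|cccc}
 &T&S&X&\phi_+&\phi_-&\chi_0&\chi_{-1}&\chi_1&\chi_{-2}\\ \hline
q&0&0&2&1&-1&0&-1&1&-2\\
R&0&2&2&0&0&1&1&1&1
\end{array}
\ee
The superpotential is
\be
W=S\left[h\left(T-\tfrac12\xi\right)-\lambda\,\phi_+\phi_-\right]+\kappa\,X\phi_-^2+y\,\phi_+\left(\chi_0\chi_{-1}+\chi_1\chi_{-2}\right),
\label{W}
\ee
with positive couplings and $h<3\lambda$. In this section $\xi=0$.

The $F$-term of $S$ drives $\phi_+\phi_-$ towards $hT/\lambda$, while that of $X$ drives $\phi_-$ to zero. The $D$-term stops the resulting runaway. Part of the supersymmetry breaking is then carried by the charged field $X$, so that the gauge interaction contributes to the sgoldstino mass. The fields $\chi_q$ cancel the anomaly of $X$.

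The form (\ref{W}) is enforced by symmetries. Impose also a global $U(1)$ acting only on $\chi_0$ and $\chi_{-1}$, with opposite charges. Then (\ref{W}) contains every allowed monomial of scaling weight three, and the $\xi$ term is the only one of lower weight. We have set the two couplings of the $\chi_q$ equal only for brevity.

The charged fields form the pairs $(\phi_+,\phi_-)$, $(\chi_1,\chi_{-1})$ and $(X,\chi_{-2})$, and the gravitino and gaugino are neutral. Hence
\be
{\rm Tr}\,q={\rm Tr}\,q^3=0 .
\ee
In supergravity the composite K\"ahler and sigma model connections can also enter the anomaly \cite{FK}. Here $K$ is globally defined and gauge invariant. The unitary frame $(\sqrt3\,\partial Y/Y,\,dz^i/\sqrt Y)$ is also global, and it transforms with the constant charges $q$. In this frame the composite connections are gauge covariant one-forms, so they change the anomaly only by the variation of a local counterterm. No Green-Schwarz mechanism is needed.

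\subsection{The vacuum}

We use as coordinates $Y$ and the scale invariant fields $b={\rm Im}\,T/Y$ and $\hat z^i=z^i/\sqrt Y$. The potential is independent of $Y$, and we call it $U(b,\hat z)$. In the rest of this section we work at $Y=1$ and omit the hats, so that
\be
T=\tfrac12+\tfrac16|z|^2+ib .
\label{Tslice}
\ee

By the $R$-symmetry, $U$ has no term linear in $S$, $X$ or $\chi_q$, and we set these fields to zero. Write $\phi_+=u\,e^{i\theta/2}$ and $\phi_-=v\,e^{i\theta/2}$, which fixes the gauge, and let $\rho^2=u^2+v^2$. Then
\be
U=\left|\frac h2+\frac h6\rho^2+ihb-\lambda uv\,e^{i\theta}\right|^2+\kappa^2v^4+\frac{g^2}2\left(u^2-v^2\right)^2 .
\label{U}
\ee
This is even under $(b,\theta)\to(-b,-\theta)$, so it is stationary in these two variables at $b=\theta=0$. Define
\be
F=\frac h2+\frac h6\rho^2-\lambda uv,\qquad \epsilon=\frac h{3\lambda},\qquad x=\frac vu,\qquad \Delta=1+x^2-2\epsilon x .
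\ee
With $D=u^2-v^2$, the equations $\partial_uU=\partial_vU=0$ become
\be
g^2D=\lambda F\,(x-\epsilon),\qquad 2\kappa^2v^2=\lambda F\,\frac\Delta x .
\label{stat}
\ee
Writing $F=\lambda fu^2$, they are solved by
\be
g^2=\lambda^2f\,\frac{x-\epsilon}{1-x^2},\qquad
\kappa^2=\lambda^2f\,\frac{\Delta}{2x^3},\qquad
u^2=\frac{3\epsilon}{2f+2x-\epsilon(1+x^2)},
\label{sol}
\ee
where the last relation is the definition of $F$ solved for $u^2$.

These relations determine a unique $x\in(\epsilon,1)$ and $f>0$ for every choice of couplings. Indeed,
\be
\frac{2\kappa^2}{g^2}=\frac{\Delta}{x^2}\cdot\frac{1-x^2}{x(x-\epsilon)} .
\label{xeq}
\ee
Both factors are positive and decreasing on $(\epsilon,1)$, and their product runs from $\infty$ to $0$. This fixes $x$, and the first relation in (\ref{sol}) then fixes $f$. Finally $u^2>0$, since $2x>\epsilon(1+x^2)$.

Substituting (\ref{stat}) in (\ref{U}) gives the vacuum energy
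\be
U_0=3H^2=\lambda Fu^2\left[f+x-\frac\epsilon2(1+x^2)\right]=\frac{hF}{2}>0 .
\ee
For later use we introduce $M^2=\lambda^2u^2$ and note that
\be
2H^2=\epsilon fM^2,\qquad
\alpha\equiv1+\frac{\rho^2}3=\frac{2(f+x)}{2(f+x)-\epsilon(1+x^2)},\qquad
\frac{h^2}3\,\alpha=2\epsilon(f+x)M^2 .
\label{useful}
\ee

\subsection{The mass spectrum}

Of the 18 real scalars, one is the Goldstone boson of scale invariance and one is absorbed by the vector. The other 16 are coordinates on the slice $Y=1$ in our gauge. The $R$-symmetry and complex conjugation split them into four sectors which do not mix.

The slice is not orthogonal to the two symmetry directions. However, projecting a fluctuation orthogonally to these directions leaves $U^{(2)}$ unchanged and cannot increase its length. A bound $U^{(2)}\ge m_0^2\,ds^2$ on the slice, with $m_0^2>0$, therefore implies $m^2\ge m_0^2$ for the physical modes.

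\subsubsection*{(i) The radial modes}

Expanding (\ref{U}) in $u$ and $v$, and using (\ref{stat}) and (\ref{sol}), we find a sum of squares:
\begin{align}
\frac{U^{(2)}}{M^2}={}&\big[(x-\epsilon)\delta u+(1-\epsilon x)\delta v\big]^2+\frac fx(x\,\delta u-\delta v)^2\nonumber\\
&+\frac{2f\Delta}{x}\,\delta v^2+\frac{2f(x-\epsilon)}{1-x^2}(\delta u-x\,\delta v)^2 .
\end{align}
We drop the first line and use $(\delta u-x\,\delta v)^2\ge(1-x^2)(\delta u^2-\delta v^2)$ in the second. This gives
\be
U^{(2)}\ge2fM^2\left[(x-\epsilon)\,\delta u^2+\left(x^{-1}-\epsilon\right)\delta v^2\right]
\ge4H^2\,\frac{x-\epsilon}{\epsilon}\left(\delta u^2+\delta v^2\right).
\label{radial}
\ee
The metric in this sector is $du^2+dv^2$, so both modes are always massive.

\subsubsection*{(ii) The axionic modes}

In terms of $w=b-\rho^2\theta/6$, the metric (\ref{metric}) is $3\,dw^2+\frac14\rho^2d\theta^2$. Let
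\be
E=\frac h2-F=\lambda uv-\frac h6\rho^2=\lambda u^2\left[x-\frac\epsilon2(1+x^2)\right]>0 .
\ee
Using $E+F=h/2$ and $hF=6H^2$, we obtain
\be
U^{(2)}=(hb-\lambda uv\,\theta)^2+\lambda uvF\,\theta^2
=4H^2\left(3w^2+\frac{\rho^2}{4}\theta^2\right)+\frac{hE}{2}(\theta-2w)^2 .
\ee
Both modes have $m^2\ge4H^2$ for all couplings.

\subsubsection*{(iii) The sgoldstino sector}

Through (\ref{Tslice}), the term $|W_S|^2$ gives each of $S$, $X$ and $\chi_q$ the squared mass $hF/3=2H^2$ of a conformally coupled scalar. Adding the other terms of (\ref{V}), with $T+\bar T=\alpha$, we have
\be
U^{(2)}=2H^2\left(|S|^2+|X|^2\right)+\lambda^2v^2|S|^2+|\lambda uS-2\kappa vX|^2+2g^2D|X|^2-\frac{h^2}{3}\alpha|S|^2 .
\ee
Both fields are canonically normalized. By (\ref{stat}) and (\ref{useful}), their mass matrix is
\be
{\cal M}^2=M^2\begin{pmatrix}\Delta-\epsilon f&-\sqrt{2f\Delta/x}\\[1mm]-\sqrt{2f\Delta/x}&\ \dfrac fx\left(2+4x^2-5\epsilon x\right)\end{pmatrix}.
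\label{SX}
\ee
The lower diagonal entry is positive for $\epsilon<x<1$. The matrix is therefore positive definite exactly when its determinant is positive.

As a check, take the ungauged limit $x\to\epsilon$. Then $\det({\cal M}^2+2H^2)\to0$, and we recover the tachyon of section \ref{limits}.

\subsubsection*{(iv) The spectators and the vector}

Since $W_{\phi_+}=0$ in the vacuum, the fields $\chi_q$ have only diagonal masses:
\be
m_q^2=y^2u^2+q\,g^2D+2H^2=y^2u^2+fM^2\big[q(x-\epsilon)+\epsilon\big].
\label{chi}
\ee
The lightest has $q=-2$. The vector mass follows from (\ref{metric}):
\be
m_V^2=2g^2\left(\rho^2+\tfrac13D^2\right)\ge2g^2D=4H^2\,\frac{x-\epsilon}{\epsilon}.
\label{mV}
\ee

\subsection{The stability conditions}

We can now collect the four sectors. To test the bound $m^2\ge4H^2$ in (\ref{SX}) and (\ref{chi}), we subtract $4H^2=2\epsilon fM^2$ from the diagonal. This gives our main result.

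\medskip\noindent
{\it For all positive couplings with $h<3\lambda$, the anomaly free model (\ref{W}) at $\xi=0$ has the de Sitter solution (\ref{sol}). All physical scalars other than the Goldstone boson of scale invariance have $m^2>0$ if and only if
\be
(\Delta-\epsilon f)\left(2+4x^2-5\epsilon x\right)>2\Delta,\qquad y^2>\lambda^2f\,(2x-3\epsilon).
\label{stable}
\ee
All of them, and the vector, have $m^2\ge4H^2$ if}
\be
x\ge2\epsilon,\qquad(\Delta-3\epsilon f)\left(2+4x^2-7\epsilon x\right)\ge2\Delta,\qquad y^2\ge\lambda^2f\,(2x-\epsilon).
\label{heavy}
\ee

We add a few remarks on this solution.
\begin{itemize}
\item No tuning is involved. Fix any $\lambda,\kappa,g$ and any $y^2\ge2g^2$, and let $h\to0$. By (\ref{xeq}), $x$ tends to a limit in $(0,1)$. Also $f$ has a positive limit, with $2\lambda^2fx\to2g^2(1-x^2)$. All of (\ref{heavy}) then hold strictly. Thus {\it the vacuum is stable whenever the coefficient $1/4h^2$ of $\R^2$ is large enough.} In this limit both eigenvalues of (\ref{SX}) are of order $H^2/\epsilon$, so the sgoldstino is parametrically heavy.

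\item An explicit point is $x=\frac12$, $f=1$, $\epsilon=\frac1{12}$, $y=\lambda$, for which
\be
h=\frac\lambda4,\quad g^2=\frac59\lambda^2,\quad\kappa^2=\frac{14}3\lambda^2,\qquad
u^2=\frac{12}{139},\quad v^2=\frac3{139},\quad H^2=\frac{\lambda^2}{278}.
\label{point}
\ee
In units of $H^2$, the eigenvalues of (\ref{SX}) are $80\pm\sqrt{5604}$, or about $5.1$ and $154.9$. The spectators have $6$, $16$, $26$ and $36$, and the radial modes have at least $20$.

\item Under (\ref{stable}) the Hessian is non-degenerate transverse to the symmetry orbits. The vacuum therefore survives every sufficiently small correction which respects scale and gauge invariance.

\item The vacuum is metastable, as section \ref{limits} requires. Along $S$ alone one has $U=\frac{h^2}4(1+\frac13|S|^2)(1-|S|^2)$, which is unbounded below at Planckian field values. Multiplying $h,\lambda,\kappa,y,g$ by a common factor $c$ multiplies $U$ by $c^2$. This leaves all ratios $m/H$ fixed and multiplies the action of every bounce by $c^{-2}$. Tunneling is thus suppressed at weak coupling.
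\end{itemize}

\section{The scale violating term and the inflationary potential}

\subsection{The exact valley}

We now switch on the Einstein term, $\xi>0$. For $Y>\xi$ define
\be
\eta=1-\frac\xi Y,\qquad b=\frac{{\rm Im}\,T}{Y-\xi},\qquad\hat z^i=\frac{z^i}{\sqrt{Y-\xi}} .
\ee
The fields $b$ and $\hat z^i$ are the scale invariant fields built from $T-\xi/2$ instead of $T$. Then (\ref{V}) becomes, without approximation,
\be
V=\eta^2\,U(b,\hat z)+\frac{h^2}3\,\eta(1-\eta)\,|\hat S|^2 ,
\label{Vxi}
\ee
where $U$ is the function studied in section \ref{dS}. The second term is non-negative and vanishes at the minimum of $U$. Hence:

\medskip\noindent
{\it Under the conditions (\ref{stable}), the point $b=0$, $\hat\phi_+=u$, $\hat\phi_-=v$, $\hat S=\hat X=\hat\chi_q=0$ is a strict local minimum of $V$, up to gauge transformations, at every fixed $Y>\xi$. Along this valley}
\be
V=U_0\left(1-\frac\xi Y\right)^2 .
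\label{valley}
\ee

The valley ends at $T=\xi/2$, $z^i=0$. There $W$, its first derivatives and $D$ all vanish. This is a supersymmetric Minkowski vacuum with restored $U(1)$. The multiplets $T$ and $S$ have $m^2=h^2/3$ in it, and the other matter fields are massless.

The bound on the masses also persists. Assume (\ref{heavy}), and let $H^2=U_0/3$ keep its de Sitter value. At fixed $Y$ the metric is
\be
ds^2=3\eta^2\hat J^2+\eta\,|d\hat z|^2\le\eta\,d\hat s^2 ,
\ee
where $d\hat s^2$ is the slice metric of section \ref{dS}. The quadratic part of (\ref{Vxi}) at fixed $Y$ is then at least $4H^2\eta^2d\hat s^2\ge4H^2\eta\,ds^2$.

Since the valley has a slope, the covariant mass matrix contains a further term $\frac12V'\,\nabla\nabla\sigma$. Here $\sigma=\log Y$, and $V'=6H^2\eta(1-\eta)$ is the $\sigma$ derivative of (\ref{valley}). In the coordinates $(\sigma,{\rm Im}\,T,z)$ the metric (\ref{metric}) gives
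\be
\frac12\nabla\nabla\sigma=\frac13\,\partial_\sigma\left(3e^{-2\sigma}J^2+e^{-\sigma}|dz|^2\right)\ge-\frac23\,ds^2 .
\ee
Adding the two contributions, every physical direction tangent to a surface of constant $Y$ has
\be
m^2\ge4H^2\eta-4H^2\eta(1-\eta)=\frac43\,V\qquad\text{for all }Y>\xi .
\ee
During slow roll, $\frac43V$ is four times the square of the instantaneous Hubble rate.

\subsection{The slow roll era}

Along the valley $J=0$ and $|dz|^2=\rho^2dY^2/4(Y-\xi)$. The induced metric is
\be
ds^2=\frac34\,\frac{\alpha Y-\xi}{Y-\xi}\,\frac{dY^2}{Y^2},
\ee
with $\alpha$ given in (\ref{useful}). For $h\to0$ we have $\alpha\to1$, and (\ref{valley}) becomes the Starobinsky potential (\ref{staro}). In general $Y\propto e^{\sqrt{2/3\alpha}\,\varphi}$ on the plateau, which is the behavior of an $\alpha$-attractor \cite{KLR}. The inflaton is a mixture of the scalaron and the Higgs fields, as in Higgs-$\R^2$ inflation \cite{Ema,ALM}.

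The observables follow in the usual slow roll approximation. On the plateau the valley approaches an orbit of the scale symmetry, which has constant geodesic curvature. The squared turning rate is then of order $\epsilon_VH^2$, where $\epsilon_V$ is the slow roll parameter. This is small compared with the transverse squared masses, so the single field formulae apply at leading order. They give
\be
\epsilon_V=\frac{4\xi^2}{3(Y-\xi)(\alpha Y-\xi)},\qquad
N=\frac34\left[\alpha\,\frac{Y-Y_e}{\xi}-\log\frac Y{Y_e}\right],
\ee
where $N$ is the number of e-folds before inflation ends at $Y=Y_e$. For large $N$,
\be
n_s\simeq1-\frac2N,\qquad r\simeq\frac{12\alpha}{N^2},\qquad A_s\simeq\frac{U_0N^2}{18\pi^2\alpha}.
\ee
At the point (\ref{point}), $N=55$ and $A_s=2.1\times10^{-9}$ give $\lambda\simeq1.1\times10^{-4}$ and $r\simeq0.004$. One may also keep $\lambda,\kappa,g,y$ of moderate size and take only $h$ small.

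Stability limits the tensor ratio in this model. The first condition in (\ref{stable}) requires $\epsilon<4x/5$, while (\ref{useful}) gives $1-1/\alpha<\epsilon/x$. Therefore
\be
1<\alpha<5 ,
\ee
and $\alpha<2$ under the stronger conditions (\ref{heavy}). Both upper limits are approached for $x\to1$, $f\to0$.

\section{Anomaly free $U(1)_R$ gaugings with unbroken scale invariance}

By section \ref{limits}, an absolutely stable de Sitter vacuum does require an FI term. In \cite{KLT} the anomaly of the corresponding $U(1)_R$ is cancelled by an axion shift, which removes the de Sitter vacuum of their pure $D$-term model. We ask whether the fermions can cancel it instead.

Take (\ref{class}) with $\xi=0$, gauge group $U(1)_R$ with coupling $g_R$, and the vacuum $b=z^i=0$ of \cite{KLT}. The charges $r_I$ are normalized so that $W$ has charge 2, and $r_T=0$. The $D$-term potential is
\be
V_D=\frac{g_R^2}{2}\Big(2+\sum_ir_i|\hat z^i|^2\Big)^2 .
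\label{VDR}
\ee
In the vacuum $V_F=h^2/4$ and $V_D=2g_R^2$. At quadratic order $P$ contributes only holomorphic terms and their conjugates. These drop out of the average over the two real components of each field. The averaged masses are
\be
m_S^2=-\tfrac23V_F+2V_D,\qquad m_i^2=\tfrac23V_F+r_iV_D\quad(z^i\ne S),
\ee
where for $h=0$ the second formula applies to all $z^i$. The absence of tachyons requires $r_i\ge0$ if $h=0$. If $h\neq0$, it requires $V_F\le3V_D$ and hence $r_i\ge-2$.

The chiral fermions have charges $k_I=r_I-1$, and the gaugino has charge 1. The gravitino contributes $3$ to the cubic anomaly and $-21$ to the mixed gravitational anomaly. The triangle anomalies therefore cancel when \cite{CD,CFM}
\be
\sum_Ik_I^3=-4,\qquad\sum_Ik_I=20 .
\label{anom}
\ee
Suppose that $N_c$ charges obey (\ref{anom}), and that $k_I\ge-c$ for some $c>0$. Then
\be
0\le\sum_I(k_I+c)\left(k_I-\frac c2\right)^2=-4-15c^2+\frac{c^3}4N_c .
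\label{count}
\ee
For $h=0$ we have $c=1$, so $N_c\ge76$. For $h\ne0$ the fermions of $T$ and $S$ cancel each other in (\ref{anom}). Applying (\ref{count}) with $c=3$ to the remaining fields shows that there are at least $556/27$, hence at least 21, of them.

The bound for $h=0$ is sharp. Equality in (\ref{count}) requires $k_I\in\{-1,\frac12\}$, and (\ref{anom}) then has the unique solution
\be
12\ \text{multiplets with}\ r=0\ \ (\text{including }T),\qquad64\ \text{multiplets with}\ r=\tfrac32 .
\ee
With these charges and $W=0$, the potential is (\ref{VDR}). It obeys $V\ge2g_R^2$, with equality when the charged fields vanish.

\medskip\noindent
{\it A tachyon free vacuum of this type whose triangle anomalies cancel without an axion needs at least 23 chiral multiplets. For pure $D$-term breaking the minimum is exactly 76, and it is attained by a scale invariant model in which de Sitter space is the global minimum.}
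\medskip

These anomalies therefore do not by themselves force an Einstein term. Cancelling them does require many more fields than the nine chiral multiplets of section \ref{dS}.

\section{String inspired models with several moduli}

The construction does not depend on having a single modulus. Consider
\be
K=-3\log Y,\qquad Y=\Y(t)-\tfrac13|z|^2,\qquad t^a=T^a+\bar T^a,\quad a=1,\dots,p,
\label{multi}
\ee
where $\Y$ is positive and homogeneous of degree one, and $-3\log\Y$ defines a positive metric. Examples are $\Y=(t^1t^2t^3)^{1/3}$ for orbifolds, $\Y=(d_{abc}t^at^bt^c)^{1/3}$ for heterotic Calabi-Yau models, and the volume to the power $2/3$ for type IIB orientifolds. As in \cite{KLT}, we assume that the dilaton and the complex structure moduli are fixed. We also assume the sequestered matter metric of (\ref{multi}), which differs from the plane by plane metric used there.

Choose any point $t_0$ of the K\"ahler cone with $\Y(t_0)=1$. Introduce linear holomorphic coordinates by
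\be
T=\Y_a(t_0)\,T^a,\qquad T^a=T\,t_0^a+\Sigma^a,\qquad\Y_a(t_0)\,\Sigma^a=0 ,
\ee
and use this $T$ in the superpotential (\ref{W}). With $s^a=\Sigma^a+\bar\Sigma^a$, homogeneity gives
\be
\Y=T+\bar T-\delta+O(s^3),\qquad\delta=\frac{\gamma_{ab}\,s^as^b}{2(T+\bar T)},\qquad\gamma_{ab}=-\Y_{ab}(t_0).
\ee
Positivity of the metric means that $\gamma$ is positive definite on the $\Sigma$ directions. At $s=0$ the metric is (\ref{metric}) plus
\be
\frac{3\,\gamma_{ab}\,d\Sigma^ad\bar\Sigma^b}{(T+\bar T)\,Y},
\label{sigmametric}
\ee
with no mixing terms.

The first two terms of (\ref{aux}) are replaced by
\be
-3\left[\Y|F_C|^2+\left(\bar F_C\,\Y_aF^a+{\rm c.c.}\right)+\Y_{ab}F^a\bar F^b\right].
\ee
At $s=0$ we have $\Y_aF^a=F_T$. Since $\Y_{ab}t^b=0$, the last term contains only the auxiliary fields of the $\Sigma^a$, which have no source and vanish. The potential at $s=0$ is therefore again (\ref{V}).

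Away from $s=0$, only $Y$ and the coefficient of $|S|^2$ in (\ref{V}) change. The second change does not affect the quadratic expansion about $S=0$. At fixed $Y$ and $z$, a displacement $s$ raises $T+\bar T$ by $\delta$. On the valley $W_S=(Y-\xi)F$, so
\be
V^{(2)}=\frac{h\,(Y-\xi)F\,\delta}{Y^2}=\frac{3H^2\eta\;\gamma_{ab}\,s^as^b}{(T+\bar T)\,Y}.
\ee
Comparing with (\ref{sigmametric}), where ${\rm Re}\,\Sigma^a=s^a/2$, we find $m^2=4H^2\eta$ at fixed $Y$. Setting $\eta=1$ for the scale invariant theory, we conclude:

\medskip\noindent
{\it For every K\"ahler potential (\ref{multi}), any ray in the K\"ahler cone can be made a de Sitter vacuum without an FI term. The spectrum of section \ref{dS} is unchanged, and the $p-1$ additional real moduli have $m^2=4H^2$.}
\medskip

The $p-1$ axions ${\rm Im}\,\Sigma^a$ are Goldstone bosons of shift symmetries. For $\xi>0$ the valley (\ref{valley}) persists, and the additional moduli become massless only at its end point. These are statements about effective supergravity. We have not constructed a compactification with the couplings (\ref{W}), so the conjecture of \cite{KLT} about actual string vacua remains open. It cannot, however, follow from scale invariance and the geometry of the moduli alone.

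\section{Conclusions}

We have shown that the tachyon of scale invariant $\R^2$ supergravity can be removed by cubic superpotential couplings and an ordinary, anomaly free $U(1)$. The K\"ahler manifold remains $SU(1,1+n)/U(1)\times SU(1+n)$, and supersymmetry is linearly realized. The essential step is to let $T$ break the gauge symmetry and transfer part of the supersymmetry breaking to a charged field. The de Sitter vacuum and its stability conditions are then known in closed form. For $y^2\ge2g^2$ these conditions hold whenever the $\R^2$ coefficient is large enough.

With an Einstein term, the same vacuum becomes an inflationary valley which is stable down to supersymmetric flat space. At leading order the spectral index is that of the Starobinsky model. The tensor ratio is larger by a factor $\alpha$, which stability keeps below five.

The role of the Fayet-Iliopoulos term can now be stated precisely. It is not needed for a locally stable de Sitter phase, nor for inflation. For compact, linearly realized gaugings, it is needed if de Sitter space is to be the global minimum. Even then the $U(1)_R$ anomalies can cancel without violating scale invariance, given enough matter fields.

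Apart from the anomaly conditions, our analysis is at tree level, and the coefficient of the Einstein term is a free parameter. Loop corrections to the plateau, reheating, supersymmetry breaking after inflation and a string realization of (\ref{W}) remain to be studied.

\end{document}
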